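\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\medskip\@startsection{paragraph}{4}\z@\z@{-.5em}{\normalfont\bfseries}}
\makeatother

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\odd}{\mathrm{M}_C(2,\cL)}
\newcommand{\Kvar}{\mathrm{K}_0(\mathrm{Var}/\Bbbk)}
\newcommand{\sat}{\langle s\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
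\DeclareMathOperator{\sgn}{sgn}

\title[Short proofs of two decompositions]{Short proofs of two decompositions for moduli of vector bundles and graph potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short and elementary proofs of the two main theorems of Belmans--Galkin--Mukhopadhyay on decompositions of the moduli space of stable rank~2 bundles with fixed determinant of odd degree.

The first describes the critical values and critical loci of graph potentials. We derive it from the group law on a plane cubic, for all trivalent graphs at once. The second expresses the class of the moduli space in the Grothendieck ring of varieties through symmetric powers of the curve, up to an error term. We derive it from Riemann--Roch and Serre duality, without wall-crossing, and find that the error term is zero.
\end{abstract}

\maketitle

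\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$, and let $\odd$ be the moduli space of stable rank~2 bundles on $C$ whose determinant is a given line bundle $\cL$ of odd degree. Narasimhan and Belmans--Galkin--Mukhopadhyay conjectured that its derived category decomposes into derived categories of symmetric powers of $C$, which is now known by work of Tevelev--Torres and Tevelev \cite{TT,Tevelev}.

In \cite{BGM} the conjecture is accompanied by two theorems, and the purpose of this article is to give simpler proofs of both:
\begin{itemize}
\item Theorem~\ref{thm:critical} is the \emph{critical value} decomposition of graph potentials. It contains \cite[Theorem~B]{BGM}.
\item Theorem~\ref{thm:kzero} is the \emph{motivic} decomposition of $\odd$. It contains \cite[Theorem~C]{BGM}.
\end{itemize}
The two proofs are independent of each other, and neither uses a result of op.~cit.

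\paragraph{Critical value decompositions}
A graph potential is a Laurent polynomial attached to a trivalent graph in which some vertices are colored \cite{BGM-tqft}; the definition is recalled in Section~\ref{ss:cubic}. When the number of colored vertices is odd it is a candidate mirror to $\odd$. Its critical values should then be the eigenvalues of quantum multiplication by the first Chern class. These were found by Mu\~noz (see \cite[\S3.1]{BGM}) to be the numbers $\pm\lambda_k$, where
\[
\lambda_k:=8(g-1-k)\ii^{\,k},\qquad k=0,\ldots,g-1.
\]

\begin{alphatheorem}\label{thm:critical}
Let $W$ be the graph potential of a connected trivalent graph of genus $g$ with an odd number of colored vertices.
\begin{enumerate}
\item Every critical value of $W$ is one of the $\pm\lambda_k$, and the critical locus over $\pm\lambda_k$ has dimension at most $k$.
\item If the graph has a perfect matching, then each of the $\pm\lambda_k$ is a critical value, and the critical locus over it has dimension exactly $k$.
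\end{enumerate}
\end{alphatheorem}

The necklace graph, a cycle of $2g-2$ vertices in which every second edge is doubled, has a perfect matching given by the other edges. It is treated in \cite[Appendix~A]{BGM} by induction on the genus and a case analysis of sign patterns. For other graphs with a perfect matching, critical points are exhibited in \S3.3 of op.~cit., where the absence of further critical values is conjectured. Our argument treats all graphs together and uses neither induction nor mutations. A conserved quantity and the group law on a cubic reduce the problem to a sum of functions $x+x^{-1}$.

\paragraph{The Grothendieck ring of varieties}
Let $C$ be defined over an algebraically closed field $\Bbbk$ of characteristic~0, and write $\LL=[\mathbb{A}^1]$.

\begin{alphatheorem}\label{thm:kzero}
In $\Kvar$ we have
\begin{equation}\label{eq:kzero}
[\odd]=\LL^{g-1}[\Sym^{g-1}C]+\sum_{i=0}^{g-2}(\LL^i+\LL^{3g-3-2i})[\Sym^iC].
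\end{equation}
\end{alphatheorem}

In \cite[Theorem~C]{BGM} this is shown up to a class $T$ with $(1+\LL)T=0$, by following Thaddeus' flips \cite{Thaddeus} in degrees $4g-1$ and $4g-3$ and cancelling the contributions of the Jacobian. The vanishing of $T$ is predicted there, and Ji--Suzuki recently proved it for hyperelliptic curves of genus~3 \cite[Theorem~1.1]{JS}. We know of no earlier proof in general.

We count bundles with a section in degrees $2g-1$ and $2g-3$ instead. The count needs no flips, and Serre duality turns it into \eqref{eq:kzero} without any division. The Jacobian and the higher symmetric powers never appear.

\section{Critical value decompositions}
\label{s:critical}

In this section we work over $\bC$ and prove Theorem~\ref{thm:critical}. We write $J(x)=x+x^{-1}$.

\subsection{Graph potentials and a cubic curve}
\label{ss:cubic}

Let $(V,E)$ be a connected trivalent graph of genus $g$, with loops and multiple edges allowed, so that $\#V=2g-2$ and $\#E=3g-3$. Let $c\colon V\to\mathbb{F}_2$ be a coloring with $\sum_vc(v)=1$. Each edge $e$ carries a variable $x_e\in\bC^\times$, and consists of two half-edges $h$ and $\bar h$. We write $h\in v$ when $h$ is attached to the vertex $v$, and then put $x_h=x_e$ and $y_h=x_h^{(-1)^{c(v)}}$. With
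\[
w(x_1,x_2,x_3)=x_1x_2x_3+\frac{x_1}{x_2x_3}+\frac{x_2}{x_1x_3}+\frac{x_3}{x_1x_2},
\]
the \emph{vertex potential} at $v$ is $W_v=w((y_h)_{h\in v})$, and the \emph{graph potential} is $W=\sum_vW_v$.

\paragraph{A single vertex}
Put $m=x_1x_2x_3$ and $\sigma=x_1^2+x_2^2+x_3^2$, so that $w=m+\sigma/m$, and define
\[
\ell(t)=m+\frac{2t-\sigma}{m},\qquad
H=\Big(m-\frac{\sigma}{m}\Big)^2-4\sum_jx_j^{-2},\qquad
F=m+x_1+x_2+x_3.
\]

\begin{lemma}\label{lem:vertex}
The following identities hold, where the $\epsilon_j$ are signs:
\begin{align}
x_j\,\partial w/\partial x_j&=\ell(x_j^2),\label{eq:line}\\
t\ell(t)^2-(4t^2+Ht+4)&=4m^{-2}(t-x_1^2)(t-x_2^2)(t-x_3^2),\label{eq:cubic}\\
m^2(H+8)&=\prod_{\epsilon_1\epsilon_2\epsilon_3=1}F(\epsilon_1x_1,\epsilon_2x_2,\epsilon_3x_3),\label{eq:factor}\\
w&=F^2/m-2\sum_jJ(x_j).\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $w=m+\sigma/m$ gives \eqref{eq:line}. Let $\sigma'=m^2\sum_jx_j^{-2}$. Both sides of \eqref{eq:cubic} equal $4m^{-2}(t^3-\sigma t^2+\sigma't-m^2)$. The right-hand side of \eqref{eq:factor} is
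\[
\big((m+x_1)^2-(x_2+x_3)^2\big)\big((m-x_1)^2-(x_2-x_3)^2\big)=(m^2-\sigma)^2-4\sigma'+8m^2,
\]
as required. Finally, $F^2/m=m+2\sum_jx_j+\sigma/m+2\sum_jx_j^{-1}$.
\end{proof}

\begin{remark}
The function $w$ also occurs in the work of Kontsevich--Odesskii on multiplication kernels \cite[Example~2.2.2]{KO}. The idea that such kernels encode the addition law of an integrable system is theirs \cite[\S3]{KO}, and \eqref{eq:line} and \eqref{eq:cubic} are an explicit instance of it.
\end{remark}

\paragraph{A conserved quantity}
For a vertex $v$ we put $H_v=H((y_h)_{h\in v})$.

\begin{proposition}\label{prop:conserved}
At a critical point of $W$, either $H_v=-8$ for all $v$, or $H_v=8$ for all $v$.
\end{proposition}

\begin{proof}
For $h\in v$ let $p_h=x_h\,\partial W_v/\partial x_h$, where the three arguments of $W_v$ are treated as independent. A point is critical if and only if $p_{\bar h}=-p_h$ for all $h$. By \eqref{eq:line} and \eqref{eq:cubic}, the three points
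\begin{equation}\label{eq:collinear}
(t,p)=\big(y_h^2,(-1)^{c(v)}p_h\big),\qquad h\in v,
\end{equation}
are the intersection, with multiplicities, of a line and the cubic $tp^2=4t^2+H_vt+4$. In particular $H_v=p_h^2-4J(x_h^2)$. This expression is the same for $h$ and $\bar h$, so by connectedness all $H_v$ have a common value $\kappa$.

Suppose that $\kappa\neq\pm8$. Then $4t^2+\kappa t+4$ has distinct roots, and the projective cubic
\[
tp^2=u(4t^2+\kappa tu+4u^2),
\]
in coordinates $(t:p:u)$, is smooth. Take the flex $O=(0:1:0)$ as origin for its group law, so that $-(t,p)=(t,-p)$. The line $u=0$ cuts out $O+2R$ with $R=(1:0:0)$, so $R$ has order~2. A horizontal line cuts out $R$ and two points $(t,p)$ and $(t^{-1},p)$, so that $(t^{-1},-p)=(t,p)+R$.

Now add up the points $Q_h=(x_h^2,p_h)$ in two ways. Since $Q_{\bar h}=-Q_h$, summing edge by edge gives $O$. On the other hand, the collinear points \eqref{eq:collinear} are the $Q_h+c(v)R$, so $\sum_{h\in v}Q_h=c(v)R$. As the number of colored vertices is odd, summing vertex by vertex gives $R$. This is a contradiction.
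\end{proof}

\subsection{Critical values and dimension of critical loci}

The two cases of Proposition~\ref{prop:conserved} become one if we allow signs at the vertices. For $\eta\colon V\to\{\pm1\}$ let $W^\eta=\sum_v\eta_vW_v$ and $\sgn\eta=\prod_v\eta_v$. Multiplying all three variables by $\pm\ii$ multiplies $w$ by $\mp\ii$ and $H$ by $-1$. So for $\theta=(-1)^c$, which has $\sgn\theta=-1$, we get
\begin{equation}\label{eq:rotate}
W(x)=\ii\,W^\theta(\ii\,x),\qquad H_v(\ii\,x)=-H_v(x).
\end{equation}

\begin{proposition}\label{prop:bound}
Let $Z$ be the set of critical points of $W^\eta$ with critical value $\lambda$ at which $H_v=-8$ for all $v$. If $Z$ is nonempty, then $\lambda=\pm8(g-1-k)$ for an integer $0\leq k\leq g-1$ with $(-1)^k=\sgn\eta$, and $\dim Z\leq k$.
\end{proposition}

\begin{proof}
\emph{The value.} Take a point of $Z$. By \eqref{eq:factor} there are signs $\epsilon_h$ such that, with $z_h=\epsilon_hy_h$, every $F_v=F((z_h)_{h\in v})$ vanishes at this point. As $F$ is an odd function, we may assume that $\prod_{h\in v}\epsilon_h=\eta_v$. Then $\eta_vW_v=w((z_h)_{h\in v})$, and \eqref{eq:square} gives the identity of Laurent polynomials
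\[
W^\eta=\sum_v\frac{F_v^2}{\prod_{h\in v}z_h}-2\sum_h\epsilon_hJ(x_h).
\]
The first sum and its differential vanish at our point. Therefore
\begin{equation}\label{eq:value}
\lambda=-2\sum_h\epsilon_hJ(x_h),\qquad\text{and}\qquad x_h=\pm1\ \text{ whenever }\ \epsilon_h=\epsilon_{\bar h}.
\end{equation}
Let $a$ be the number of edges whose halves have equal signs. Each of them contributes $\pm8$ to $\lambda$, and the other edges contribute~$0$. Moreover $\sgn\eta=\prod_h\epsilon_h=(-1)^{3g-3-a}$. So $k:=g-1-|\lambda|/8$ is an integer with $(-1)^k=\sgn\eta$.

\emph{The dimension.} Let $S$ be the set of edges with $x_e\neq\pm1$. By \eqref{eq:value}, the halves of an edge in $S$ have opposite signs. The equation $F_v=0$ can be written as
\begin{equation}\label{eq:product}
\prod_{h\in v}(1+z_h)=\prod_{h\in v}(1-z_h).
\end{equation}
So if one $z_h$ at $v$ equals $\pm1$, another one equals $\mp1$. Hence the number of half-edges of $S$ at a vertex is 0, 1 or 3. Let $n_0$, $n_1$, $n_3$ count the vertices of each kind.

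In the sum $\lambda=-2\sum_hJ(z_h)$ the halves of each edge in $S$ cancel, and so does a pair with values $1$ and $-1$ at each vertex of the first two kinds. This leaves $n_0$ terms equal to $\pm4$. Thus $8(g-1-k)\leq4n_0=4(2g-2-n_1-n_3)$, which means that
\[
n_1+n_3\leq2k.
\]
In particular $k\geq0$.

There are finitely many possibilities for the signs $\epsilon_h$, the set $S$ and the values $x_e=\pm1$ outside $S$, so to bound $\dim Z$ we may fix these data. For $e\in S$ use the coordinate $\tau_e=(1+x_e)/(1-x_e)\in\bC^\times$. At the $n_3$ vertices of the third kind \eqref{eq:product} becomes
\begin{equation}\label{eq:monomial}
\prod_{h\in v}\tau_h^{\epsilon_h}=(-1)^{c(v)}.
\end{equation}
We claim that the left-hand sides are independent characters of $(\bC^\times)^S$. Let $(r_v)$ be the exponents of a nontrivial relation, extended by zero to $V$. The values of $r$ at the ends of an edge in $S$ agree, because its halves have opposite signs, and both values are zero for an edge outside $S$. So $r$ is a nonzero constant, and $S=E$. But then the product of all equations \eqref{eq:monomial} reads $1=-1$. This proves the claim, and so the solutions of \eqref{eq:monomial} form a set of dimension
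\[
\#S-n_3=\frac{n_1+3n_3}{2}-n_3=\frac{n_1+n_3}{2}\leq k.\qedhere
\]
\end{proof}

For the lower bound we use a perfect matching as in \cite[\S3.3]{BGM}, except that we leave some of its variables free.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(1) By Proposition~\ref{prop:conserved} there are two kinds of critical points. For those with all $H_v=-8$ we apply Proposition~\ref{prop:bound} with $\eta=1$, and obtain the values $\pm\lambda_k$ with $k$ even. For those with all $H_v=8$ we apply it with $\eta=\theta$, and obtain by \eqref{eq:rotate} the values $\pm\lambda_k$ with $k$ odd. In both cases the dimension is at most $k$.

(2) Let $P$ be a perfect matching, so $\#P=g-1$, and choose $S\subseteq P$ with $\#S=k$. Let $\eta$ be $-1$ at one end of each edge in $S$, and $1$ at all other vertices. Since
\[
w=x_1J(x_2x_3)+x_1^{-1}J(x_2/x_3),
\]
at $x_2=x_3=1$ we have $w=2J(x_1)$ and $\partial w/\partial x_2=\partial w/\partial x_3=0$. So when all variables outside $P$ equal~$1$, the derivatives of $W^\eta$ in those variables vanish, and $W^\eta=4\sum_{e\in P\setminus S}J(x_e)$. Hence the $k$-dimensional torus where $x_e=1$ for $e\notin S$ is critical for $W^{\pm\eta}$, with value $\pm8(g-1-k)$.

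Replacing $x_e$ by $-x_e$ changes the sign of $W_v$ at both ends of $e$. As the graph is connected, $W^\eta$ depends only on $\sgn\eta$ up to such substitutions. Since $\sgn(\pm\eta)=(-1)^k$, they turn $W^{\pm\eta}$ into $W$ if $k$ is even, and into $W^\theta$ if $k$ is odd. Using \eqref{eq:rotate} in the second case, the critical loci of $W$ over $\lambda_k$ and over $-\lambda_k$ have dimension at least $k$.
\end{proof}

\begin{remark}
The assumption that the coloring is odd is implicit in the last sentence of \cite[Theorem~B]{BGM}, and it is needed. The uncolored Theta graph of genus~2 has potential $2w$, with critical value $-8\ii$ at $(\ii,\ii,\ii)$.
\end{remark}

\section{The class in the Grothendieck ring of varieties}
\label{s:kzero}

We now prove Theorem~\ref{thm:kzero}. Varieties are reduced but may be disconnected, $\bP$ denotes the space of lines, and $\bP^{-1}=\emptyset$.

\subsection{The Grothendieck ring and families of pairs}

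We use two standard facts. The first is that $C\times\odd$ carries a universal bundle \cite{Ramanan}. The second is Grauert's theorem: in a family of vector bundles on $C$ over a variety, $h^0$ is constant on finitely many locally closed strata, and over each stratum the spaces $\HH^0$ and $\HH^1$ form vector bundles, compatibly with base change.

A \emph{pair} $(\cE,s)$ is a rank~2 bundle with $\det\cE\cong\cL$ together with a nonzero section. An isomorphism of pairs is an isomorphism of bundles which matches the sections. We say that a variety $X$ \emph{parametrizes} a set of isomorphism classes of pairs if there is a bijection from $X(\Bbbk)$ to this set, induced by algebraic families of pairs on the strata of a finite stratification of $X$.

\begin{lemma}\label{lem:bijection}
If $X$ and $Y$ parametrize the same set, then $[X]=[Y]$ in $\Kvar$.
\end{lemma}

\begin{proof}
Stratify $X\times Y$ so that the spaces $\Hom(\cE_x,\cE_y)$ form vector bundles. The isomorphisms of pairs are a locally closed subset of their total spaces. Its image in $X\times Y$ is the graph of a bijection, and is constructible by Chevalley's theorem. Writing it as a disjoint union of locally closed pieces, we get a variety with bijective morphisms to $X$ and to $Y$. In characteristic~0 a bijective morphism is an isomorphism over a dense open subset of the target, so by noetherian induction it preserves the class.
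\end{proof}

\paragraph{Comparison to other results}
The analogue of \eqref{eq:kzero} was obtained in semisimple categories of motives by Lee \cite{Lee}, building on del Ba\~no \cite{delBano}, and for rational Chow motives by Fu--Hoskins--Pepin Lehalleur \cite{FHP}; see also G\'omez--Lee \cite{GL}. Mozgovoy--Reineke \cite{MR} compute the classes of moduli of pairs of any rank in the Grothendieck ring of stacks. There $1+\LL$ is invertible, so the error term cannot be seen.

Both of our steps have precedents. The projective bundles in Lemmas~\ref{lem:admissible} and~\ref{lem:unstable} are the centers of Thaddeus' flips, and Proposition~\ref{prop:pairs} is the formula one gets by summing over those flips \cite{Thaddeus}. Here we prove it directly, without constructing the intermediate moduli spaces. Proposition~\ref{prop:duality} is the rank~2 version of the classical argument for the functional equation of the zeta function of a curve, see \cite{Kapranov}. Pairs and their Serre duals are compared on the level of derived categories by Koseki--Toda \cite{KT}, and pairs of degree $2g-1$ are the main tool in \cite{TT,Tevelev}.

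\subsection{Counting pairs}

Let $\deg\cL=d=2n+1$ with $n\geq0$. Stratify $\odd$ by the value of $h^0$, and let $X_\cL$ be the disjoint union of the projective bundles with fibers $\bP\HH^0(C,\cE)$ over the strata. The automorphisms of a stable bundle are scalars, so $X_\cL$ parametrizes the pairs with $\cE$ stable. Here and below, the families exist on affine open subsets on which the tautological line bundle is trivial.

For a pair $(\cE,s)$ let $\sat\subset\cE$ be the line subbundle generically spanned by $s$. We call the pair \emph{admissible} if $\deg\sat\leq n$ and $\sat$ is not a direct summand of $\cE$. Every pair with $\cE$ stable is admissible. So we count all admissible pairs, and subtract those with $\cE$ unstable. We write $1_D$ for the canonical section of $\cO(D)$.

\begin{lemma}\label{lem:admissible}
The admissible pairs are parametrized by the disjoint union, for $i=0,\ldots,n$, of Zariski-locally trivial $\bP^{d+g-2-2i}$-bundles over $\Sym^iC$.
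\end{lemma}

\begin{proof}
Let $D$ be the divisor of zeros of $s$, and $i$ its degree. There is a unique isomorphism $\sat\cong\cO(D)$ sending $s$ to $1_D$, and so we get an extension
\[
0\to\cO(D)\to\cE\to\cL(-D)\to0,
\]
in which the identification of the quotient is unique up to a scalar. The pair is admissible if and only if $i\leq n$ and the extension does not split. Thus the admissible pairs with divisor $D$ correspond to the points of $\bP\HH^1(C,\cL^\vee(2D))$. The degree $2i-d$ of $\cL^\vee(2D)$ is negative, so this $\HH^1$ has dimension $d+g-1-2i$ for every $D$. These spaces therefore form a vector bundle on $\Sym^iC$, and the tautological extension class gives the families.
\end{proof}

\begin{lemma}\label{lem:unstable}
The admissible pairs with $\cE$ unstable are parametrized by the disjoint union, for $i=0,\ldots,n$, of Zariski-locally trivial $\bP^{i-1}$-bundles over $\Sym^iC$.
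\end{lemma}

\begin{proof}
For $D\in\Sym^iC$ with $i\leq n$, and $\varphi\in\Hom(\cO(D),\cL|_D)$, define
\begin{equation}\label{eq:modification}
\cE_\varphi=\{(a,b)\in\cL\oplus\cO(D)\mid a|_D=\varphi(b)\},\qquad s=(0,1_D).
\end{equation}
The second projection makes $\cE_\varphi$ an extension of $\cO(D)$ by $\cL(-D)$. So $\cE_\varphi$ is unstable with determinant $\cL$, and $\deg\sat\leq i\leq n$. Rescaling $\varphi$ gives an isomorphic pair.

Conversely, let $(\cE,s)$ be a pair with $\cE$ unstable and $\deg\sat\leq n$. Then $\cE$ has a line subbundle $\cN$ of degree at least $n+1$, which is unique because $2n+2>d$. As $\sat\neq\cN$, the image of $s$ in $\cE/\cN$ is nonzero. So there is a unique effective divisor $D$, of degree at most $n$, and a unique surjection $q\colon\cE\to\cO(D)$ with kernel $\cN$ and $q(s)=1_D$. Choose an isomorphism $\det\cE\cong\cL$. The map $e\mapsto e\wedge s$ sends $\cN$ isomorphically onto $\cL(-D)\subset\cL$, so it induces a map
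\[
\varphi\colon\cO(D)=\cE/\cN\to\cL|_D.
\]
By the five lemma, $e\mapsto(e\wedge s,q(e))$ is an isomorphism $\cE\to\cE_\varphi$, and it sends $s$ to $(0,1_D)$. The only choice made was $\det\cE\cong\cL$, which changes $\varphi$ by a scalar, and starting from \eqref{eq:modification} we recover $D$ and $\varphi$. So these pairs are classified by $D$ together with $\varphi$ up to a nonzero scalar.

If $\varphi=0$, then $\sat=\cO(D)$ is a direct summand. If $\sat$ has a complement, then the complement has degree at least $n+1$ and so equals $\cN$. In that case $\sat$ surjects onto $\cE/\cN$, and $\varphi=0$ because $\sat\wedge s=0$. So the admissible pairs correspond to the points of $\bP\Hom(\cO(D),\cL|_D)$. These $\Hom$-spaces form a vector bundle of rank $i$ on $\Sym^iC$, and \eqref{eq:modification} for the universal divisor gives the families.
\end{proof}

Combining Lemmas~\ref{lem:bijection}, \ref{lem:admissible} and~\ref{lem:unstable} gives the following.

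\begin{proposition}\label{prop:pairs}
If $\deg\cL=d=2n+1\geq1$, then
\[
[X_\cL]=\sum_{i=0}^n\big([\bP^{d+g-2-2i}]-[\bP^{i-1}]\big)[\Sym^iC].
\]
\end{proposition}

\subsection{Proof of the decomposition}

Two line bundles of odd degree differ by a square, so tensoring with a line bundle identifies the corresponding moduli spaces. We may therefore take $\deg\cL=2g-1$. Then $\cL'=\cL^\vee\otimes\omega_C^{\otimes2}$ has degree $2g-3\geq1$.

\begin{proposition}\label{prop:duality}
We have $[\odd]=[X_\cL]-\LL[X_{\cL'}]$.
\end{proposition}

\begin{proof}
The map $\cE\mapsto\cE^\vee\otimes\omega_C$ is an isomorphism $\odd\cong\mathrm{M}_C(2,\cL')$. Let $M_r\subset\odd$ be the stratum where $h^1(\cE)=r$. On it we have $h^0(\cE)=r+1$ by Riemann--Roch, and $h^0(\cE^\vee\otimes\omega_C)=r$ by Serre duality. Hence
\[
[X_\cL]-\LL[X_{\cL'}]=\sum_{r\geq0}[M_r]\big([\bP^r]-\LL[\bP^{r-1}]\big)=\sum_{r\geq0}[M_r]=[\odd].\qedhere
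\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kzero}]
Proposition~\ref{prop:pairs} for $d=2g-1$ and $d=2g-3$ gives
\begin{align*}
[X_\cL]&=\sum_{i=0}^{g-1}(\LL^i+\LL^{i+1}+\cdots+\LL^{3g-3-2i})[\Sym^iC],\\
\LL[X_{\cL'}]&=\sum_{i=0}^{g-2}(\LL^{i+1}+\cdots+\LL^{3g-4-2i})[\Sym^iC].
\end{align*}
In the difference, the coefficient of $[\Sym^iC]$ is $\LL^i+\LL^{3g-3-2i}$ for $i\leq g-2$, and $\LL^{g-1}$ for $i=g-1$. By Proposition~\ref{prop:duality} this is \eqref{eq:kzero}.
\end{proof}

\end{document}
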